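\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Prescribed curvature and torsion]{Closed curves and knots with\\ prescribed curvature and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

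\begin{abstract}
We show that continuous functions $\kappa>0$ and $\tau$ on a circle are the curvature and torsion of a suitably parametrized simple closed space curve whenever $\tau$ changes sign, or the total variation of $\arctan(\tau/\kappa)$ exceeds $2\pi$. No weaker condition on $\tau/\kappa$ suffices. We also characterize the ratios $\tau/\kappa$ of closed curves, determine which positive pairs occur in every knot type, and prescribe generic curvatures in higher dimensions. The proofs insert loops in the tantrix and close the curve by a degree argument.
\end{abstract}

\maketitle

\section{Introduction}
The closed curve problem, raised by Efimov \cite{efimov} and Fenchel \cite{fenchel}, asks which pairs of periodic functions are the curvature and torsion of a closed curve in $\R^3$. When the parameter is arclength, the known criteria \cite{hwang,gs} amount to integrating the Frenet equations. In the plane, Gluck \cite{gluck} and Dahlberg \cite{dahlberg} reached an explicit answer, the converse of the four vertex theorem, by leaving the parametrization free. Here we take up that form of the problem in space, using the loop construction which Ghomi and Raffaelli \cite{gr} devised for knots of constant torsion.

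Let $\Gamma\coloneqq\R/\Z$, and let $\kappa>0$ and $\tau$ be continuous functions on $\Gamma$. A closed curve $f\colon\Gamma\to\R^3$ has \emph{curvature} $\kappa$ and \emph{torsion} $\tau$ if
$$
f'=vT,\qquad T'=v\kappa N,\qquad N'=v(-\kappa T+\tau B),\qquad B'=-v\tau N,
$$
for a continuous \emph{speed} $v>0$ and a $\C^1$ frame $(T,N,B)\colon\Gamma\to\SO(3)$. If $v$ is $\C^\infty$ and $\kappa$, $\tau$ are $\C^r$, then $f$ is $\C^{r+2}$. Set
$$
\theta\coloneqq\arctan(\tau/\kappa).
$$
Let $V[a,b]\in[0,\infty]$ be the total variation of $\theta$ on $[a,b]$, and $V\coloneqq V[0,1]$.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and $\tau\not\equiv0$ be continuous functions on $\Gamma$.
\begin{enumerate}
\item[(i)] If $\tau$ changes sign, or $V>2\pi$, then there is a simple closed curve in $\R^3$, with $\C^\infty$ speed, which has curvature $\kappa$ and torsion $\tau$.
\item[(ii)] Otherwise, no closed curve has curvature $\rho\kappa$ and torsion $\rho\tau$, where $\rho\coloneqq\kappa/(\kappa^2+\tau^2)$.
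\end{enumerate}
\end{theorem}

Multiplication by $\rho$ does not affect $\theta$, so (i) lists exactly those ratios $\tau/\kappa\not\equiv 0$ which guarantee a solution. If the curve is allowed several periods in which to close, then $V$ is multiplied by their number, and the case $\tau\equiv0$ follows from \cite{gluck} with two periods. On the other hand, when $\tau/\kappa$ is a nonzero constant, $T$ makes a fixed acute angle with some direction, and the curve cannot close. This classical obstruction is therefore the only one:

\begin{corollary}\label{cor:periodic}
Continuous $1$-periodic functions $\kappa>0$ and $\tau$ are the curvature and torsion of a closed curve $\R/q\Z\to\R^3$, for some integer $q\geq1$, if and only if $\tau/\kappa$ is not a nonzero constant.
\end{corollary}

Returning to a single period, we next decide which of the ratios in case (ii) belong to any closed curve at all. After a reflection we may suppose that $\theta\geq0$. Points $a_1,\dots,a_m$ will be called \emph{cyclically ordered} if $a_1<\dots<a_m<a_{m+1}\coloneqq a_1+1$; objects attached to them are indexed modulo $m$.

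\begin{theorem}\label{thm:ratio}
Let $\theta\colon\Gamma\to[0,\pi/2)$ be continuous, with $\theta\not\equiv0$ and $V\leq2\pi$. Then some closed curve has $\tau/\kappa=\tan\theta$ if and only if there are cyclically ordered points $a_1,\dots,a_m$, $m\leq4$, and vectors $D_i\in\S^2$, such that $\angle(D_i,D_{i+1})<V[a_i,a_{i+1}]$, and the closed spherical caps with centers $D_i$ and radii $\theta(a_i)$ have no common point.
\end{theorem}

The variation $V$ also governs knotting, much as total curvature does in Milnor's theorem \cite{milnor}.

\begin{theorem}\label{thm:knots}
Let $\kappa$, $\tau>0$ be continuous on $\Gamma$. Every knot type of bridge number less than $V/(2\pi)$ contains a curve with curvature $\kappa$ and torsion $\tau$. All knot types contain such a curve if and only if $V=\infty$.
\end{theorem}

For instance, let $(\kappa,\tau)$ run back and forth many times along any arc in the positive quadrant which does not lie on a line through the origin. We obtain knots of every type whose curvature and torsion are confined to that arc. Segments parallel to the axes give the knots of constant curvature \cite{mcatee,ghomi} and constant torsion \cite{gr}.

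Finally, let $\mathcal K_n$ be the space of $\C^\infty$ maps $(\kappa_1,\dots,\kappa_{n-1})\colon\Gamma\to\R^{n-1}$ with $\kappa_1,\dots,\kappa_{n-2}>0$, endowed with the $\C^\infty$ topology.

\begin{theorem}\label{thm:higher}
For $n\geq4$ there is an open dense set $\mathcal G\subset\mathcal K_n$ with the following property. If $n$ is even, every element of $\mathcal G$ consists of the Frenet curvatures of a closed curve $\Gamma\to\R^n$. If $n$ is odd, the same holds for those elements of $\mathcal G$ in which $\kappa_{n-1}$ changes sign.
\end{theorem}

The closest earlier result that we know is due to Mostovoy and Sadykov \cite{ms}, who showed that prescribed functions can be uniformly approximated by the curvatures of a closed curve. The theorems above realize the functions exactly, and detect obstructions which are lost under uniform approximation. Exact results for a single function, curvature or torsion, appear in \cite{ghomi,wasem,gr,gr2}.

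In \cite{gr} a curve is closed up by attaching long circular loops to its \emph{tantrix} $T$ at a few points. The loops dominate the average of $T$, and a degree argument removes the remaining error. We follow this plan, but our loops have to be osculating circles of $T$, and can be run only a whole number of times. So we control the average by moving their centers (Lemma \ref{lem:long}). The centers can be steered in any direction, but only through a total distance $V$ (Lemma \ref{lem:steer}), which is the source of the threshold $2\pi$. We also borrow Gluck's idea \cite{gluck} of concentrating the length of the curve near finitely many parameter values. In space this leads to chains of helices, like those in \cite{ke,mcatee}.

\begin{note}
We make no claim about the arclength version of the problem. Also, when $\theta$ satisfies the condition of Theorem \ref{thm:ratio}, some pairs with $\tau/\kappa=\tan\theta$ close in one period, while others do not, by Theorem \ref{thm:main}(ii). We do not classify the individual pairs in that case.
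\end{note}

\section{Chains of Helices}\label{sec:chains}
We begin in $\R^n$, $n\geq3$, with continuous functions $\kappa_1,\dots,\kappa_{n-1}$ on $\Gamma$. Let $A(t)$ be the skew-symmetric matrix given by $Ae_i=\kappa_ie_{i+1}-\kappa_{i-1}e_{i-1}$, where $\kappa_0=\kappa_n=0$. A curve $f$ and its frame $R$ form a path $F$ in the group $\SE(n)$ of rigid motions, and the Frenet equations become
\begin{equation}\label{eq:frenet}
F'=vFX,\qquad\text{where}\qquad F\coloneqq\begin{pmatrix}R&f\\0&1\end{pmatrix},\quad X\coloneqq\begin{pmatrix}A&e_1\\0&0\end{pmatrix}.
\end{equation}
For $J=[a,b]$ set $\Phi_J(v)\coloneqq F(a)^{-1}F(b)$. A speed $v$ on $\Gamma$ gives a closed curve precisely when $\Phi_{[a,a+1]}(v)=I$. We call $v$ \emph{regular on $J$} if $\Phi_J$ is a submersion at $v$. By variation of constants, this means that the vectors $F(t)X(t)F(t)^{-1}$, $t\in J$, span the Lie algebra.

A \emph{chain} on $J$ consists of \emph{nodes} $a\leq t_1\leq\dots\leq t_q\leq b$ and \emph{lengths} $s_1,\dots,s_q>0$. It describes a curve with continuous frame, whose $j$th arc has length $s_j$ and constant curvatures $\kappa_i(t_j)$. Its \emph{product} is
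$$
\Pi(s)\coloneqq e^{s_1X(t_1)}\cdots e^{s_qX(t_q)},
$$
and its \emph{rotation} is the component of $\Pi(s)$ in $\SO(n)$. The chain is \emph{regular}, or \emph{rotationally regular}, if respectively its product, or its rotation, is a submersion at $s$. It is \emph{closed} if $b=a+1$ and $\Pi(s)=I$.

The degree argument of \cite[Lem.~4.1]{gr} states that a continuous map from a closed ball in $\R^q$ to $\R^q$, which moves each boundary point by less than the radius, takes the center as a value. Since a submersion restricted to a suitable slice is the identity in local coordinates, we have:

\begin{lemma}\label{lem:degree}
Let $\Psi$ be a $\C^1$ map between finite dimensional manifolds which is a submersion at $x_0$. If continuous maps $\Psi_j$ converge to $\Psi$ uniformly near $x_0$, then for large $j$ there are points $x_j\to x_0$ with $\Psi_j(x_j)=\Psi(x_0)$. \qed
\end{lemma}

\begin{lemma}\label{lem:smooth}
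If there is a closed regular chain, then there are closed curves with curvatures $\kappa_i$ whose speeds are $\C^\infty$ and regular on a period. Parametrized proportionally to arclength, these curves and their frames converge uniformly to those of the chain.
\end{lemma}

\begin{proof}
For $\delta>0$ let $\chi_1,\dots,\chi_q\geq0$ be $\C^\infty$ functions with integral $1$, whose supports are disjoint, lie in this order in $(a,a+1)$, and are within distance $\delta$ of the corresponding nodes. Extend
$$
v_{s,\delta}\coloneqq\delta+\sum_j s_j\chi_j
$$
periodically. On the support of $\chi_j$ we have $X\to X(t_j)$ as $\delta\to0$. So, by Gr\"onwall's inequality, $\Phi_{[a,a+1]}(v_{s,\delta})\to\Pi(s)$ locally uniformly in $s$, and the paths $F$ converge after reparametrization. The first convergence holds for complex $s$ as well, and the maps are holomorphic, so their $s$-derivatives also converge. Now apply Lemma \ref{lem:degree}.
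\end{proof}

Regular chains are supplied by a standard argument of Krener \cite{krener}.

\begin{lemma}\label{lem:krener}
Suppose that $J$ can be divided into $\dim\SE(n)$ intervals, on each of which the values of $X$ generate the Lie algebra. Then there is a regular chain on $J$.
\end{lemma}

\begin{proof}
Assume that nodes have been chosen in the first $j<\dim\SE(n)$ intervals so that $\Pi$ embeds some open set of lengths as a $j$-dimensional submanifold. The left invariant fields $X(t)$, with $t$ in the next interval, cannot all be everywhere tangent to it, for their brackets would be too. So appending a short arc at a suitable node raises the rank to $j+1$ somewhere.
\end{proof}

The last two lemmas hold, with the same proofs, for $\SO(n)$ and $A$ in place of $\SE(n)$ and $X$. In that case only the frame closes up. Next we remove self-intersections.

\begin{lemma}\label{lem:simple}
Let $n=3$. If there is a closed regular chain with $\tau\neq0$ at all nodes, then there is a simple closed curve with curvature $\kappa$, torsion $\tau$, and $\C^\infty$ speed.
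\end{lemma}

\begin{proof}
Call a compact interval $J$ of length less than $1$ \emph{active} if $\theta$ is not constant on it. Then $A(J)$ contains two independent elements, which generate $\mathfrak{so}(3)$. So the translations in the algebra generated by $X(J)$ form either $\R^3$ or $\{0\}$. In the latter case this algebra is isomorphic to $\mathfrak{so}(3)$ and generates a compact group, whereas $e^{sX(t)}$ is unbounded when $\tau(t)\neq0$. Hence $X(J)$ generates $\mathfrak{se}(3)$. An active interval can be divided into any number of active ones. So Lemma \ref{lem:krener}, followed by the smoothing in Lemma \ref{lem:smooth}, gives a speed which is regular on $J$. As $F$ depends analytically on $v$, such speeds are open and dense among all continuous speeds.

Let $\M$ be the set of continuous speeds which give closed curves, are regular on a period, and satisfy $\int_{\{\tau=0\}}\kappa v<\pi$. This is a separable Banach manifold. It is nonempty, because in Lemma \ref{lem:smooth} we have $v=\delta$ on $\{\tau=0\}$ for small $\delta$. We claim that the speeds which are regular on a given active interval $J$ are dense in $\M$. Indeed, for $v\in\M$ there are six points at which the vectors $FXF^{-1}$ form a basis. Choose an active $J'\subset J$ which avoids these points in $\Gamma$, perturb $v$ to be regular on $J'$, and restore closedness by Lemma \ref{lem:degree}, using variations supported away from $J'$. By Baire's theorem, applied to intervals with rational ends, a residual set of $v\in\M$ is therefore regular on all active intervals.

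Now consider the open set of triples $(v,a,b)\in\M\times\R^2$ such that $a<b<a+1$ and $v$ is regular on both $[a,b]$ and $[b,a+1]$. There $\Phi_{[a,b]}|_\M$ is a submersion, since any variation inside the first arc can be compensated inside the second. So the equation $f(a)=f(b)$ defines a $\C^1$ submanifold of codimension $3$. Its projection to $\M$ is Fredholm of index $-1$, and has meager image by the Sard--Smale theorem \cite{smale}.

Thus there is $v\in\M$ for which $f(a)=f(b)$ is possible only if $\theta$ is constant on one of the two arcs. If this constant is not zero, then $\sin\theta\,T+\cos\theta\,B$ is a fixed vector whose inner product with $T$ does not vanish. If it is zero, then the arc has total curvature less than $\pi$. In neither case can its ends meet. So $f$ is simple. Finally approximate $v$ by $\C^\infty$ speeds, and restore closedness with $\C^\infty$ variations. The resulting curves converge to $f$ in $\C^1$, so they are eventually simple.
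\end{proof}

\section{Reduction to Polygons}\label{sec:polygons}
Here we derive the existence statements in Theorems \ref{thm:main} and \ref{thm:knots} from a result on approximating polygons. Let $n=3$ and set
$$
d\coloneqq\sin\theta\,e_1+\cos\theta\,e_3,\qquad D\coloneqq Rd=\sin\theta\,T+\cos\theta\,B.
$$
Then $e^{sA}$ is the rotation about $d$ through the angle $s\sqrt{\kappa^2+\tau^2}$. So the \emph{Darboux vector} $D$ is constant on each arc of a chain. It gives the axis of that helix, and is the center of the circle traced by $T$. Note that
\begin{equation}\label{eq:angles}
\langle T,D\rangle=\sin\theta,\qquad \angle\big(d(t),d(t')\big)=|\theta(t)-\theta(t')|.
\end{equation}

\begin{proposition}\label{prop:polygon}
Let $a_1,\dots,a_m$ be cyclically ordered points with $\tau(a_i)\neq0$. Let $E_1,\dots,E_m\neq0$ be the edge vectors of a closed polygon in $\R^3$ which does not lie on a line, and set $D_i\coloneqq\sign(\tau(a_i))E_i/|E_i|$. Suppose that
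$$
\alpha_i\coloneqq\angle(D_i,D_{i+1})<V[a_i,a_{i+1}].
$$
Then for any $\epsilon>0$ there is a closed regular chain, with $\tau\neq0$ at all nodes, which after a rigid motion and a dilation consists of $m$ successive pieces as follows. The $i$th piece is uniformly $\epsilon$-close to a parametrization of the $i$th edge, and satisfies $\angle(D,D_i)<\alpha_i+\epsilon$.
\end{proposition}

We will need the following observation. If $\tau(a)$, $\tau(b)\neq0$, $0\leq c<V[a,b]$, and $\delta>0$, then there is a partition $a=t_0<\dots<t_q=b$ with
\begin{equation}\label{eq:partition}
\tau(t_j)\neq0,\qquad 0<\delta_j\coloneqq|\theta(t_j)-\theta(t_{j-1})|<\delta,\qquad\sum_j\delta_j>c.
\end{equation}
To see this, take a fine partition whose sum exceeds $c$, and discard points until consecutive values of $\theta$ differ. Then move each $t_j$ with $\theta(t_j)=0$ toward $t_{j+1}$, to a point where $\theta$ is nonzero but very small.

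Theorem \ref{thm:main}(i) now follows from Lemma \ref{lem:simple}, once we exhibit a polygon satisfying the hypotheses of Proposition \ref{prop:polygon}. If $\tau$ changes sign, choose $a_1$, $a_2$, $a_3$ so that $\theta(a_1)$ and $\theta(a_2)$ are positive and distinct, while $\theta(a_3)<0$. Then each $V[a_i,a_{i+1}]$ is positive, and we may take a thin triangle in which $E_1$, $E_2$ and $-E_3$ have almost the same direction. If $\tau$ does not change sign and $V>2\pi$, let the points $a_i$ be given by \eqref{eq:partition} on a full period, with $c=2\pi$ and $\delta=1$. The numbers $2\pi\delta_i/\sum_j\delta_j$ are less than $\delta_i$, and are the exterior angles of a planar polygon circumscribed about a circle.

Next we prove the first statement of Theorem \ref{thm:knots}. By Milnor \cite{milnor}, the infimum of total curvature in a knot type is $2\pi$ times its bridge number, and inscribed polygons have no greater total curvature than the curve. So the given type contains a smooth unit speed curve $\gamma$ of total curvature less than $V$. For $x$ in a tubular neighborhood of $\gamma$, let $\xi(x)$ be the unit tangent of $\gamma$ at the point nearest to $x$. Set $\mu\coloneqq\min\sin\theta>0$. Inscribe in $\gamma$ a polygon so fine, and take $\epsilon<\mu/4$ so small, that $\alpha_i<\mu/4$, and $\xi$ is defined with $|\xi-D_i|<\mu/4$ on the $\epsilon$-neighborhood of the $i$th edge.

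Since $\sum_i\alpha_i<V$, we may group the intervals of a sufficiently fine partition \eqref{eq:partition} to obtain points $a_i$ with $V[a_i,a_{i+1}]>\alpha_i$. By \eqref{eq:angles}, the rescaled chain of Proposition \ref{prop:polygon} satisfies
$$
\langle T,\xi\rangle\geq\mu-|D-\xi|>\mu/4.
$$
So it is transverse to the normal disks of $\gamma$, as are the rescaled curves given by Lemma \ref{lem:smooth}. These curves are homotopic to $\gamma$ in the tube, and hence meet each disk exactly once. Thus they are simple and isotopic to $\gamma$.

\section{Controlling the Endpoint}\label{sec:endpoint}
It remains to prove Proposition \ref{prop:polygon}. First we construct the parts of the chain which turn the corners of the polygon.

\begin{lemma}\label{lem:steer}
Let $n=3$, $\tau(a)$, $\tau(b)\neq0$, and $\epsilon>0$. Suppose that $Q\in\SO(3)$ satisfies $\alpha\coloneqq\angle(d(a),Qd(b))<V[a,b]$. Then $Q$ is the rotation of a rotationally regular chain on $[a,b]$ with $\tau\neq0$ at all nodes. With initial frame $I$, this chain satisfies $\angle(D,d(a))<\alpha+\epsilon$.
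\end{lemma}

\begin{proof}
Choose a small $r>0$ with $3r<\epsilon$ and $\alpha+4r<V[a,b]$. Take a partition \eqref{eq:partition} with $c=\alpha+4r$ and $\delta=r/10$. We construct a spherical polygonal path $Z_0,\dots,Z_q$ from $d(a)$ to $Qd(b)$ with side lengths $\delta_j$.

Divide the steps $\delta_j$ into three consecutive groups, so that each of the last two has sum in $[r,r+\delta]$. The first then has sum greater than $\alpha+r$. Parametrize a great circle by arclength so that $d(a)$ and $Qd(b)$ correspond to $0$ and $\alpha$. Take the steps of the first group along this circle, always toward the parameter $\alpha+r$. They end within $\delta$ of that parameter, and so at a point whose distance from $Qd(b)$ lies in $[r-\delta,r+\delta]$. Lay the other two groups along the remaining sides of a nearly equilateral triangle which has this point and $Qd(b)$ as vertices. Then the $Z_j$ span $\R^3$, and lie within distance $\alpha+3r$ of $d(a)$.

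Now set $Q_0\coloneqq I$ and $Q_{j+1}\coloneqq Q_je^{s_jA(t_j)}$, where $s_j>0$ are chosen inductively. Suppose that $Q_jd(t_j)=Z_j$ and $j<q$. As $s_j$ varies, $Q_{j+1}d(t_{j+1})$ runs around the circle of radius $\delta_{j+1}$ centered at $Z_j$, by \eqref{eq:angles}. So it equals $Z_{j+1}$ for some $s_j>0$. At the end $Q_qd(b)=Qd(b)$, and we may choose $s_q>0$ so that $Q_{q+1}=Q$. The Darboux vectors of this chain are the $Z_j$. Varying $s_j$ composes $Q$ on the left with a rotation about $Z_j$. Since these axes span $\R^3$, the chain is rotationally regular.
\end{proof}

The edges of the polygon come from long arcs, along which the tantrix makes many loops. We treat these in any dimension. Let $w(t)$ be the orthogonal projection of $e_1$ to $\ker A(t)$. For fixed $t$, the translation part of $e^{sX(t)}$ is
\begin{equation}\label{eq:drift}
\int_0^se^{uA(t)}e_1\,du=s\,w(t)+O(1).
\end{equation}

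\begin{lemma}\label{lem:long}
Let $a_1,\dots,a_m$ be cyclically ordered, $R_i\in\SO(n)$, and $\lambda_i>0$. Suppose that $R_i^{-1}R_{i+1}$ is the rotation of a rotationally regular chain $C_i$ on $[a_i,a_{i+1}]$, and that the vectors $E_i\coloneqq\lambda_iR_iw(a_i)$ sum to zero but do not lie on a line. Then for all large $L$ there is a closed regular chain in which arcs of length $L\lambda_i+o(L)$ at the nodes $a_i$ alternate with chains converging to $C_i$. If its initial frame is $R_1$, then the frames at both ends of the $i$th long arc converge to $R_i$.
\end{lemma}

\begin{proof}
We may assume that $R_1=I$. Since $e^{sA(a_i)}$ is almost periodic in $s$, there are lengths $\ell_i=L\lambda_i+o(L)$ with $e^{\ell_iA(a_i)}\to I$. Let $x$ denote the lengths in all the chains $C_i$, which we allow to vary near their given value $x_0$. Let $\Pi_i(x)$ and $Q_i(x)$ be the product and rotation of $C_i$. Define $\Psi_L(x)\in\SE(n)$ by dividing the translation part of
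$$
e^{\ell_1X(a_1)}\,\Pi_1(x)\cdots e^{\ell_mX(a_m)}\,\Pi_m(x)
$$
by $L$. Set $R_i(x)\coloneqq Q_1(x)\cdots Q_{i-1}(x)$ for $1\leq i\leq m+1$. By \eqref{eq:drift}, $\Psi_L$ converges in $\C^1$ near $x_0$ to the map with rotation and translation parts
$$
\Psi(x)\coloneqq\Big(R_{m+1}(x),\;\sum_{i=1}^m\lambda_iR_i(x)w(a_i)\Big).
$$
By assumption $\Psi(x_0)=(I,0)$, and $x\mapsto(R_2(x),\dots,R_{m+1}(x))$ is a submersion at $x_0$. Varying $R_{m+1}$ alone changes only the first component. Varying $R_i$ alone, when $2\leq i\leq m$ and $E_i\neq0$, moves the second component in any direction orthogonal to $E_i$. Two of the vectors $E_2,\dots,E_m$ are independent, since their sum is $-E_1$. Hence $\Psi$ is a submersion at $x_0$. By Lemma \ref{lem:degree} there are $x_L\to x_0$ with $\Psi_L(x_L)=(I,0)$. The corresponding chains are closed, and are regular for large $L$ by the $\C^1$ convergence.
\end{proof}

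To prove Proposition \ref{prop:polygon}, choose $R_i\in\SO(3)$ with $R_id(a_i)=D_i$. Lemma \ref{lem:steer}, applied to $Q=R_i^{-1}R_{i+1}$, provides the chains $C_i$. Here $w=\sin\theta\,d$, so Lemma \ref{lem:long} applies with $\lambda_i\coloneqq|E_i|/|\sin\theta(a_i)|$. Dilate the resulting chain by $1/L$. By \eqref{eq:drift} its long arcs converge to the edges, with Darboux vectors converging to $D_i$. The other parts shrink to the vertices, and their Darboux vectors obey the estimate in Lemma \ref{lem:steer}. This completes the proof.

\section{The Darboux Indicatrix}\label{sec:darboux}
Now we turn to the obstructions in $\R^3$, and finish the proofs of Theorems \ref{thm:main}, \ref{thm:ratio} and \ref{thm:knots}.

\begin{lemma}\label{lem:darboux}
Let $f$ be a curve with curvature $\kappa$ and torsion $\tau$, and suppose that $V[a,b]<\infty$. Then $D|_{[a,b]}$ has length $V[a,b]$. If $V[a,b]>0$, then it does not lie on a great circle, and so $\angle(D(a),D(b))<V[a,b]$.
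\end{lemma}

\begin{proof}
Since $\sin\theta\,T'+\cos\theta\,B'=0$, we have $dD=U\,d\theta$ as Stieltjes measures, where $U\coloneqq\cos\theta\,T-\sin\theta\,B$. This gives the length. Suppose that $\langle D,e\rangle\equiv0$ for a unit vector $e$. Then $\langle U,e\rangle=0$ on the support of $d\theta$. As $D$, $U$, $N$ are orthonormal, $N=\pm e$ there. Such points are isolated because $N'\neq0$. But $d\theta$ has no atoms, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume that $\theta\geq0$. Suppose that a closed curve $f$ has curvature $\rho\kappa=\cos^2\theta$ and torsion $\rho\tau=\sin\theta\cos\theta$; these are the classical Mannheim curves. Then $(f+N)'=v\sin\theta\,D$, which yields
$$
\int_\Gamma v\sin\theta\,D=0.
$$
In particular $\theta$ is not constant, since otherwise $D$ would be constant and $\sin\theta>0$. A closed spherical curve of length at most $2\pi$ lies in a closed hemisphere \cite{horn}. So $\langle D,e\rangle\geq0$ for some unit vector $e$, and it follows that $\langle D,e\rangle=0$ wherever $\theta>0$. This contradicts Lemma \ref{lem:darboux} on an interval where $\theta$ is positive and nonconstant.
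\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Given a closed curve, let $K(t)$ be the closed cap with center $D(t)$ and radius $\theta(t)$. If $e$ belongs to every $K(t)$, then $\langle T,e\rangle\geq0$ by \eqref{eq:angles}. The curve is then planar, contrary to $\theta\not\equiv0$. So, by compactness, finitely many of the caps have no common point. The cones over them, with the origin removed, are convex. Thus by Helly's theorem in $\R^3$ at most four of them already have no common point. We may take these to be distinct, so that $\theta$ has positive variation between consecutive ones. The required inequalities now follow from Lemma \ref{lem:darboux}.

Conversely, let $a_i$ and $D_i$ be given, and set $\kappa\coloneqq1$, $\tau\coloneqq\tan\theta$. We may assume that $\theta(a_i)>0$. Indeed, if $\theta(a_i)=0$, we can move $a_i$ forward to a point where $\theta>0$, across an interval of arbitrarily small variation, and this preserves the hypotheses. Choose $R_i$ with $R_id(a_i)=D_i$, join these frames by the chains of Lemma \ref{lem:steer}, and insert one full turn of a helix at each $a_i$. This gives a rotationally regular chain with rotation $I$, whose tantrix contains the circles with centers $D_i$ and radii $\pi/2-\theta(a_i)$. A closed hemisphere contains the $i$th circle only if its pole lies in the $i$th cap. So no closed hemisphere contains the tantrix.

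By the version of Lemma \ref{lem:smooth} for $\SO(3)$, there is a speed $v$ which yields a periodic frame whose first vector $T$ has the same property. The vectors $\int_\Gamma uT$, with $u>0$ smooth, then form a convex cone which lies in no half-space, and so fill $\R^3$. Choose $u$ with $\int_\Gamma uT=0$. A primitive of $uT$ is a closed curve with curvature $v\kappa/u$ and torsion $v\tau/u$.
\end{proof}

\begin{note}
Suppose that $\theta\geq0$ consists of four monotone arcs, with minima $m_1$, $m_2$ and maxima $M_1$, $M_2$. Then $\tan\theta$ is the ratio $\tau/\kappa$ of a closed curve if and only if
$$
\min(M_1,M_2)>m_1+m_2.
$$
Sufficiency follows from Theorem \ref{thm:ratio}, with $a_1$, $a_2$ at the minima. For necessity, the caps $K(t)$ are nested along each monotone arc, by Lemma \ref{lem:darboux}, so those at the two minima must be disjoint. For the same reason two monotone arcs never suffice; compare the four vertex theorem of Heil \cite{heil}.
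\end{note}

\begin{proof}[End of the proof of Theorem \ref{thm:knots}]
We have to show that some knot type is missed when $V<\infty$. With $\mu=\min\sin\theta$, divide $\Gamma$ into $m$ arcs $[a_i,a_{i+1}]$ of variation less than $\mu/2$. By \eqref{eq:angles} and Lemma \ref{lem:darboux}, any knot with curvature $\kappa$ and torsion $\tau$ satisfies $\langle T,D(a_i)\rangle>\mu/2$ on the $i$th arc. So its length inside any ball of radius $r$ is at most $4mr/\mu$, and the same holds for $\C^1$-close smooth knots. Gromov and Guth \cite[Sec.~4]{gg}, in their proof of Pardon's theorem \cite{pardon} on distortion, showed that for every constant $C$ there is a knot type each of whose representatives has length greater than $Cr$ inside some ball of some radius $r$. Take $C=4m/\mu$.
\end{proof}

\section{Higher Dimensions}\label{sec:higher}
Here we prove Theorem \ref{thm:higher}. We first put $A$ in normal form. Set $p\coloneqq\lfloor n/2\rfloor$, and note that $A$ interchanges the spans of the odd and the even basis vectors. On the former, $-A^2$ is symmetric and tridiagonal, with off-diagonal entries $-\kappa_{2j-1}\kappa_{2j}$. So it has simple eigenvalues $\omega_1^2>\dots>\omega_p^2$, followed by a simple eigenvalue $0$ if $n$ is odd, and $\omega_j^2$ has a unit eigenvector $u_j$ with $c_j\coloneqq\langle u_j,e_1\rangle>0$. This remains true when $n$ is odd and $\kappa_{n-1}=0$, since the leading block of $A$ of size $n-1$ is invertible.

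Set $u_j^*\coloneqq Au_j/\omega_j$, with $\omega_j>0$, whenever $2j<n$. Let $P\in\SO(n)$ have columns $u_1,u_1^*,u_2,u_2^*,\dots$, the last column being determined by the others. Then $P$ is smooth and periodic, and
$$
A=P\Lambda P^{-1},
$$
where $\Lambda$ lies in the Lie algebra $\mathfrak h$ of the standard maximal torus $H$, and has frequencies $\omega_1,\dots,\omega_p$. For even $n$ this defines $\omega_p$ with a sign, and $\omega_p$ vanishes exactly where $\kappa_{n-1}$ does. Away from these zeros let $\hat P\in\SE(n)$ have rotation part $P$ and translation part $y\coloneqq-A^{-1}e_1$. Then $X=\hat P\Lambda\hat P^{-1}$.

We will treat two settings at once: $G=\SO(n)$ for any $n$, and $G=\SE(n)$ for even $n$, on intervals where $\kappa_{n-1}\neq0$. Up to the end of Lemma \ref{lem:local} we use the notation of the first; for the second, replace $A$ and $P$ by $X$ and $\hat P$. Products and regularity of chains refer to $G$.

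Under conjugation by $H$, the Lie algebra of $G$ splits as $\mathfrak h\oplus\mathfrak m$, where $\mathfrak m$ is a sum of mutually inequivalent planes. These rotate under $e^{s\Lambda}$ with frequencies among $\omega_i\pm\omega_j$, $i<j$, and $\omega_j$. The frequencies $\omega_j$ are absent for $\SO(n)$ with $n$ even, so none of those which occur vanishes. Furthermore $Y\coloneqq P^{-1}P'$ lies in $\mathfrak m$, because $\langle u_j',u_j^*\rangle=0$ by parity.

Call a point $t$ \emph{generic} if $\kappa_{n-1}(t)\neq0$, the Wronskian of $\omega_1,\dots,\omega_p$ is nonzero at $t$, and $Y(t)$ has a nonzero component in every plane of $\mathfrak m$, in both settings if $n$ is even. Generic points form an open set, and at all but countably many of them the $\omega_j$ are rationally independent. Let $\mathcal G\subset\mathcal K_n$ be defined by the conditions that $\kappa_{n-1}$ has only simple zeros, and each component of $\{\kappa_{n-1}\neq0\}$ contains a generic point.

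\begin{lemma}
$\mathcal G$ is open and dense.
\end{lemma}

\begin{proof}
Openness is clear. For density it is enough to make a given point generic by a small change of the jet there. Where $\kappa_{n-1}\neq0$, the frequencies are analytic functions of the curvatures. This map has rank $p$ on a dense set, because when $\kappa_2,\kappa_4,\dots$ vanish the $|\omega_j|$ are just $|\kappa_1|,|\kappa_3|,\dots$. So the Wronskian can be made nonzero.

Since $P^{-1}A'P=\Lambda'+[Y,\Lambda]$, the condition on $Y$ says that $P^{-1}A'P$ has a nonzero component in each plane. These components are linear in $(\kappa_i')$, so it suffices to check that none vanishes for $(\kappa_i')=(1,0,\dots,0)$. Then $A'$ is a multiple of $e_1\wedge e_2$, where
$$
e_1=w+\sum_jc_ju_j,\qquad \kappa_1e_2=\sum_jc_j\omega_ju_j^*.
$$
Its components along $u_i\wedge u_j^*\pm u_j\wedge u_i^*$, which lie in the two planes indexed by $i<j$, are nonzero multiples of $c_ic_j(\omega_j\pm\omega_i)$. For odd $n$ the remaining components are nonzero multiples of $c_j\omega_j\,w\wedge u_j^*$, and $w\neq0$ by \eqref{eq:kernel} below. For even $n$ they are the projections of $A'y=-e_1/\kappa_1$ to the planes spanned by $u_j$ and $u_j^*$. All of these are nonzero.
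\end{proof}

The next lemma takes the place of Lemma \ref{lem:steer}.

\begin{lemma}\label{lem:local}
If $(a,b)$ contains a generic point, then $P(a)P(b)^{-1}$ is the product of a regular chain on $[a,b]$. So the same holds for all nearby elements of $G$.
\end{lemma}

\begin{proof}
Let $\cR[a,b]$ be the set of products of chains on $[a,b]$, and set $S[a,b]\coloneqq P(a)^{-1}\ol{\cR[a,b]}P(b)$. For $t\leq t'\leq t''$ we have
$$
S[t,t']\,S[t',t'']\subset S[t,t''],\qquad P(t)^{-1}P(t')\in S[t,t'].
$$
By recurrence, $S[t,t]$ contains $e^{s\Lambda(t)}$ for all $s\in\R$. If the $\omega_j(t)$ are rationally independent, then it contains $H$.

First we show that $I\in S[t,t']$ for all $t\leq t'$, which is a form of the adiabatic theorem \cite{kato}. Solve $R'=LRA$ with $R(t)=I$ and constant speed $L$. Approximating $A$ by step functions shows that $R(t')\in\ol{\cR[t,t']}$. Write $P(t)^{-1}RP=gh$, where $h\coloneqq\exp(L\int_t^{\,\cdot}\Lambda)$. Then $g'=g\,hYh^{-1}$. As the frequencies on $\mathfrak m$ do not vanish, integration by parts shows that the bounded function $hYh^{-1}$ has a primitive of size $O(1/L)$. Hence $g\to I$ as $L\to\infty$. Since $h(t')\to I$ along some sequence $L\to\infty$, the claim follows. In particular $S[t,t']$ increases with the interval.

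Next we show that $S[a,b]$ contains a neighborhood of $I$. Take a generic $t_0\in(a,b)$ with rationally independent frequencies. The orbit $Y_s\coloneqq e^{s\Lambda(t_0)}Y(t_0)e^{-s\Lambda(t_0)}$ spans $\mathfrak m$, since the planes are inequivalent and $Y(t_0)$ has a component in each. It is also almost periodic with mean zero, so it lies in no closed half-space through the origin. Thus finitely many of its points $Y_{s_1},\dots,Y_{s_q}$ span $\mathfrak m$ with nonnegative coefficients. For small $\epsilon_j\geq0$ set $t_j\coloneqq t_{j-1}+\epsilon_j$. Then, for $h\in H$,
$$
h\prod_{j=1}^q e^{s_j\Lambda(t_{j-1})}P(t_{j-1})^{-1}P(t_j)\,e^{-s_j\Lambda(t_j)}\;\in\; S[a,b].
$$
At $h=I$, $\epsilon=0$, the derivative of this expression in $\epsilon_j$ is $Y_{s_j}$ modulo $\mathfrak h$. So its differential maps $\mathfrak h\times[0,\infty)^q$ onto the Lie algebra. Composing with a piecewise linear right inverse, we obtain a continuous map into $S[a,b]$ of the form $x\mapsto x+o(|x|)$ in exponential coordinates. By the degree argument quoted before Lemma \ref{lem:degree}, its image contains a neighborhood of $I$.

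It follows that on any interval of generic points the values of $A$ generate a dense connected Lie subgroup of $G$. Such a subgroup has the same derived algebra as $G$, and $G$ is perfect, so it is all of $G$. Fix a generic $c\in(a,b)$. By Lemma \ref{lem:krener} there is a regular chain on $[c,b]$. Adding its nodes to those of any other chain on $[c,b]$ gives an analytic product map which has full rank somewhere, and hence on a dense set. So the products of regular chains form an open set $\mathcal O\subset G$ which is dense in $\ol{\cR[c,b]}$.

Finally, $P(c)P(b)^{-1}\in\ol{\mathcal O}$ by the first step. So the open set $P(a)P(b)^{-1}\mathcal O^{-1}$ accumulates at $P(a)P(c)^{-1}$, which is an interior point of $\ol{\cR[a,c]}$ by the second step. This open set therefore meets $\cR[a,c]$, which means that $P(a)P(b)^{-1}\in\cR[a,c]\,\mathcal O$.
\end{proof}

Now we prove Theorem \ref{thm:higher}. By Lemma \ref{lem:smooth} we only need a closed regular chain in $\SE(n)$. If $n$ is even and $\kappa_{n-1}$ has no zeros, then Lemma \ref{lem:local} provides one, since $\hat P(0)\hat P(1)^{-1}=I$.

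Suppose next that $n$ is odd and $\kappa_{n-1}$ changes sign. The kernel of $A$ is spanned by $d\coloneqq Pe_n$. The even coordinates of $d$ vanish, and the odd ones satisfy $\kappa_{2j-1}d_{2j-1}=\kappa_{2j}d_{2j+1}$. So $d_n$ never vanishes, and
\begin{equation}\label{eq:kernel}
w=d_1d,\qquad d_1=\frac{\kappa_2\kappa_4\cdots\kappa_{n-1}}{\kappa_1\kappa_3\cdots\kappa_{n-2}}\,d_n.
\end{equation}
Choose cyclically ordered points $a_1$, $a_2$, $a_3$ such that $[a_1,a_2]$ consists of generic points, and $\kappa_{n-1}$ has the opposite sign at $a_3$. Each $(a_i,a_{i+1})$ then contains a generic point. Let $Q_1$ be a small nontrivial rotation in a plane containing $e_n$, and set $Q_2\coloneqq Q_1^{-1}$, $Q_3\coloneqq I$, and $R_i\coloneqq Q_iP(a_i)^{-1}$. By Lemma \ref{lem:local}, $R_i^{-1}R_{i+1}$ is the rotation of a rotationally regular chain. The vectors $R_iw(a_i)=d_1(a_i)Q_ie_n$ span a plane and have a vanishing positive combination. So Lemma \ref{lem:long} applies.

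The last case is that $n$ is even and $\kappa_{n-1}$ has zeros, of which there are at least two per period. Let $[a,b]$ consist of generic points, and let $a_1<a_2$ be the first two zeros after $b$. Set $a_3\coloneqq a+1$. By Lemma \ref{lem:local} there is a chain on $[b,a_1]$ with rotation $P(b)P(a_1)^{-1}$. Call its product $g_0\in\SE(n)$.

For $i=1$, $2$ pick a generic $t\in(a_i,a_{i+1})$ with rationally independent frequencies. Lemma \ref{lem:local} gives a chain on $[a_i,t]$ with rotation $P(a_i)P(t)^{-1}$. It also gives chains on $[t,a_{i+1}]$ with rotation $P(t)QP(a_{i+1})^{-1}$, which depend continuously on $Q\in\SO(n)$ near $I$. Insert $\hat P(t)h\hat P(t)^{-1}$, $h\in H$, between their products. We obtain a bounded continuous family $g_i(h,Q)\in\SE(n)$ of limits of products of chains on $[a_i,a_{i+1}]$, with rotation $P(a_i)hQP(a_{i+1})^{-1}$. Since $-I\in H$, we may form, for $L$, $s>0$,
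$$
g_0\,e^{LsX(a_1)}\,g_1\big(-e^{-Ls\Lambda(a_1)},Q\big)\,e^{LX(a_2)}\,g_2\big(-e^{-L\Lambda(a_2)},Q^{-1}\big).
$$
The rotation part of this element is $P(b)P(a)^{-1}$. As $w(a_i)=c_p(a_i)P(a_i)e_{n-1}$, its translation part divided by $L$ converges locally uniformly, by \eqref{eq:drift}, to
$$
P(b)\big(s\,c_p(a_1)\,e_{n-1}-c_p(a_2)\,Qe_{n-1}\big).
$$
This function of $(s,Q)$ vanishes, and is a submersion, at $(c_p(a_2)/c_p(a_1),I)$. Subtracting a fixed vector before dividing by $L$ does not change the limit. So by Lemma \ref{lem:degree} the translation part takes any given value for large $L$. In particular $\hat P(b)\hat P(a)^{-1}$ is a limit of products of chains on $[b,a+1]$. By Lemma \ref{lem:local}, the inverse of one of these products is the product of a regular chain on $[a,b]$. Together the two chains form a closed regular one, which completes the proof.

\begin{note}
For odd $n$ the hypothesis on $\kappa_{n-1}$ in Theorem \ref{thm:higher} cannot simply be dropped. The vector $D\coloneqq Rd$ satisfies $|D'|=|d'|$ and $\langle f',D\rangle=vd_1$. So if the $\kappa_i$ are $\C^1$-close to positive constants, then $\langle f',D(0)\rangle$ never vanishes, and $f$ is not closed.
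\end{note}

\end{document}
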